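\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]

\newcommand{\Zd}{\mathbb Z^d}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\un}{\mathbf 1}
\newcommand{\ud}{\underline{\delta}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}

\begin{document}

\title{Sharp concentration inequalities for the plus phase\\ of the Ising model below the critical temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}
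\maketitle

\begin{abstract}
We consider the plus phase of the ferromagnetic Ising model on $\Zd$, $d\ge2$, at any inverse temperature $\beta>\beta_c$. Given a profile of single-site oscillations and $p\geq2$, we determine, up to a factor depending only on $d$ and $\beta$, the largest $L^p$ norm of a centered function with that profile. It is the sum of a Gaussian term and an isoperimetric term. In particular, the stretched-exponential concentration bound holds with exponent $2(d-1)/d$, and this exponent is optimal. The bound was previously known only at sufficiently low temperature, with an unspecified exponent smaller than $1$. As applications, we obtain surface-order bounds for ergodic sums in every finite volume, a description of the sets of sites on which Gaussian concentration survives, and the exact logarithmic speed of convergence of the empirical measure in Kantorovich distance.

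\smallskip
\noindent{\footnotesize\textbf{Keywords and phrases:} moment concentration bound, stretched-exponential concentration bound, phase coexistence, cluster swapping, random-cluster model, empirical measure, Kantorovich distance.}
\end{abstract}

\tableofcontents

\section{Introduction}

Let $F$ be a function of spins $\sigma_x=\pm1$ indexed by $\Zd$, and let $\delta_x(F)$ be the largest change in $F$ that flipping the spin at $x$ can cause. If the spins are independent, the bounded differences inequality \cite{BLM} states that
\[
\PP\big\{|F-\E[F]|\ge u\,\|\ud(F)\|_2\big\}\le 2e^{-2u^2},
\qquad\text{where}\quad \|\ud(F)\|_2^2=\sum_x\delta_x(F)^2 .
\]
Nothing has to be known about $F$ except its oscillations. A Gaussian bound of this form, with another constant, holds for Gibbs measures in Dobrushin's uniqueness regime \cite{Kul,CCKR}. Chazottes, Gallo and Takahashi \cite{CGT} recently extended it, for the Ising model, to all $\beta<\beta_c$.

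For $\beta>\beta_c$ the Gaussian bound is false. In the plus phase $\mu_\beta^+$, a droplet of the minus phase filling a cube of side $n$ has probability at least $\exp(-Kn^{d-1})$. It moves the magnetization of the cube by an amount of order $n^d$, which corresponds to $u$ of order $n^{d/2}$. So the most one can hope for is a bound $\exp(-cu^{\varrho})$ with
\begin{equation}\label{rho}
\varrho=\frac{2(d-1)}{d}.
\end{equation}
Chazottes, Collet, K\"ulske and Redig \cite{CCKR} proved a bound $\exp(-cu^{\varrho(\beta)})$, for some $\varrho(\beta)\in(0,1)$, when $\beta$ is large enough. This is Theorem 6.2 in the paper of Chazottes, Collet and Redig \cite{CCR}, whose low-temperature applications rest on it and on the accompanying moment bounds. To our knowledge it has remained the best result for general functions. Much more is known about the magnetization of a large cube. Its large deviations are of surface order for all $\beta>\beta_c$ \cite{Sch87,Pis,Bod05}, and in two dimensions its moderate deviations are also understood \cite{IS,BCK}. It is pointed out in \cite[Remark 7.1]{CCR} that the general inequality does not recover the surface order.

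In this paper we prove the bound with the optimal exponent \eqref{rho}, for every $d\geq2$ and every $\beta>\beta_c$. It follows from a more precise result, Theorem \ref{thm:main}. For every finitely supported array $a=(a_x)$ of nonnegative numbers and every $p\ge2$,
\[
\sup_{F:\ \delta_x(F)\le a_x\ \forall x}\ \big\|F-\E[F]\big\|_{L^p(\mu_\beta^+)}
\ \asymp\
\sup_{A:\ |\partial A|\le 2dp}\ \sum_{x\in A}a_x\ +\ \sqrt p\,\Big(\sum_{i>p}(a_i^*)^2\Big)^{1/2}.
\]
Here $\partial A$ is the edge boundary of a finite set $A$, $(a_i^*)$ is the nonincreasing rearrangement of $a$, and the implied constants depend only on $d$ and $\beta$. For independent fair spins the same formula holds with the constraint $|A|\le p$ in place of $|\partial A|\le 2dp$ \cite{MS,Hit}. Thus phase coexistence changes the formula in one place: volume is replaced by perimeter. Our constants are not explicit, and we say nothing about $\beta=\beta_c$.

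The proof does not use the martingale and coupling method of \cite{CCKR}. We take two independent samples of the plus phase and split the set where they disagree into clusters on which the samples can be exchanged. This shows that linear functions are extremal, in the convex order, among functions with given oscillations. We then show that, for every $\beta>\beta_c$, the large clusters are enclosed in coarse-grained droplets obeying a Peierls estimate. Separating the droplets according to whether their weight exceeds their perimeter produces the two terms of the formula.

Several of the ingredients are borrowed. Exchanging two samples on disagreement clusters goes back to van den Berg \cite{vdB}, and the version with bonds that we use is that of Chayes, Machta and Redner \cite{CMR}; see also Sheffield \cite{She}. Galanis and \v Stefankovi\v c \cite{GS} recently used such exchanges to prove weak Poincar\'e inequalities on random regular graphs. To reach all $\beta>\beta_c$ we rely on the coarse graining of Pisztora \cite{Pis}, on Bodineau's slab theorem \cite{Bod05}, and on the mixing theorem of Duminil-Copin, Goswami and Raoufi \cite{DGR}. Ott \cite{Ott} combined mixing and coarse graining to prove analyticity of the pressure in $\beta$, and a coarse graining of two copies appears, for another purpose, in \cite{GLMX}.

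Sections \ref{sec:setting} and \ref{sec:ising} fix the notation and collect the known facts that we need. The concentration bounds are stated in Section \ref{sec:results} and proved in Sections \ref{sec:swap}--\ref{sec:proof}. Sections \ref{sec:app1}--\ref{sec:app3} contain the applications.

\section{Setting}\label{sec:setting}

\subsection{Configurations and shift action}

Let $d\ge2$ and $\Omega=\{-1,+1\}^{\Zd}$, with the product topology and the shifts $(T_x\sigma)_y=\sigma_{y-x}$. We put $C_n=\{-n,\dots,n\}^d$. Diameters refer to the norm $\|\cdot\|_\infty$. The words \emph{edge}, \emph{neighbor} and \emph{connected} refer to the nearest-neighbor graph. A set is \emph{$*$-connected} if it is connected when sites at $\|\cdot\|_\infty$-distance $1$ are declared adjacent.

For a finite $A\subset\Zd$, let $\partial A$ be the set of edges with exactly one endpoint in $A$. We shall use the isoperimetric inequality
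\begin{equation}\label{iso}
2d\,|A|^{(d-1)/d}\le|\partial A|\le 2d\,|A| .
\end{equation}

\subsection{Functions and profiles}

For $F:\Omega\to\R$, let $\delta_x(F)$ be the supremum of $|F(\sigma)-F(\sigma')|$ over pairs that differ only at $x$, and let $\ud(F)=(\delta_x(F))_{x\in\Zd}$. As in \cite{CCR}, $\Delta_r(\Omega)$ is the space of continuous functions with $\ud(F)\in\ell^r(\Zd)$. A function is \emph{local} if it depends on finitely many spins.

A \emph{profile} is a nonnegative element $a$ of $\ell^2(\Zd)$. We write $a(A)=\sum_{x\in A}a_x$, and $a_1^*\ge a_2^*\ge\cdots$ for the nonincreasing rearrangement of $a$. If $a$ has finite support, the linear function
\[
L_a(\sigma)=\frac12\sum_x a_x\sigma_x
\]
satisfies $\ud(L_a)=a$.

\begin{definition}
For a profile $a$ and a real number $p\ge1$, set
\[
I_p(a)=\sup\big\{a(A): A\text{ finite},\ |\partial A|\le 2dp\big\},\qquad
\Theta_p(a)=I_p(a)+\sqrt p\,\Big(\sum_{i>p}(a_i^*)^2\Big)^{1/2}.
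\]
\end{definition}

Both quantities are nondecreasing in $a$. By \eqref{iso},
\begin{equation}\label{Ibounds}
\sum_{i\le p}a_i^*\ \le\ I_p(a)\ \le\sum_{i\le p^{d/(d-1)}}a_i^* .
\end{equation}

\begin{lemma}\label{lem:doubling}
There is $K_d$, depending only on $d$, such that $I_{tp}(a)\le K_d\,t^2\,I_p(a)$ for all profiles $a$ and all $p,t\ge1$.
\end{lemma}

\begin{proof}
Let $|\partial A|\le 2dtp$, so that $|A|\le t^2p^{d/(d-1)}$. It is enough to split $A$ into at most $K_dt^2$ sets $S$ with $|\partial S|\le 2dp$. If $p<2d$, singletons will do. Assume that $p\ge 2d$, and let
\[
\ell=\lfloor (p/2)^{1/(d-1)}\rfloor\ \geq\ p^{1/(d-1)}/4 .
\]
Averaging over translations, we find a tiling of $\Zd$ by cubes of side $\ell$ such that at most $d|A|/\ell\le 4dt^2p$ edges join two sites of $A$ in different tiles. Mark these edges and those of $\partial A$. Call \emph{load} of a site of $A$ the number of marked edges containing it. Each load is at most $2d$, and the total load is at most $10dt^2p$.

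List the sites of $A$ tile after tile, in lexicographic order within each tile. Cut the list greedily into consecutive runs of load at most $dp$. Every run but the last has load at least $dp-2d\ge dp/2$, so there are at most $20t^2+1$ runs. An unmarked edge on the boundary of a run $S$ lies in one tile and straddles one of the two ends of $S$. A given cut in the lexicographic order of a tile is straddled by at most $1+\ell+\dots+\ell^{d-1}\le dp/2$ edges of that tile. Hence $|\partial S|\le dp+2\cdot dp/2=2dp$.
\end{proof}

\section{The Ising ferromagnet below the critical temperature}\label{sec:ising}

\subsection{The plus phase}

From now on $\beta>\beta_c(d)$ is fixed. The letters $c$ and $K$ denote positive constants that depend only on $d$ and $\beta$ and may change from line to line.

For a finite $\Lambda$, let $\mu^+_\Lambda$ be the measure on configurations equal to $+1$ outside $\Lambda$ with weights proportional to $\exp(\beta\sum\sigma_x\sigma_y)$, the sum being over the edges $\{x,y\}$ that meet $\Lambda$. The plus phase $\mu=\mu_\beta^+$ is the weak limit of $\mu_\Lambda^+$ as $\Lambda\uparrow\Zd$. It is shift invariant and ergodic, it satisfies the FKG inequality, and $m=\E[\sigma_0]>0$; see \cite{FV}. Given all the other spins, a spin takes each value with probability at least
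\begin{equation}\label{theta}
\theta=(1+e^{4d\beta})^{-1}.
\end{equation}

\subsection{The random-cluster representation}

Given $\sigma$, open each edge $\{x,y\}$ with $\sigma_x=\sigma_y$ independently with probability $1-e^{-2\beta}$, and close all other edges. Let $\omega$ be the resulting bond configuration. When $\sigma$ has law $\mu$, the law $\phi$ of $\omega$ is the wired random-cluster measure with cluster weight $2$, and the pair $(\sigma,\omega)$ can also be sampled as follows \cite[Section 4.6]{Gri}. Take $\omega$ with law $\phi$ and, independently, i.i.d.\ fair signs $\xi=(\xi_x)_{x\in\Zd}$. Put $\sigma_x=+1$ if the cluster of $x$ is infinite. Otherwise put $\sigma_x=\xi_y$, where $y$ is the lexicographically first site of that cluster.

Consequently $m=\phi(x\leftrightarrow\infty)$ and
\[
\E[\sigma_x\sigma_y]=\phi(x\leftrightarrow y,\ x\not\leftrightarrow\infty)+\phi(x\leftrightarrow\infty,\ y\leftrightarrow\infty).
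\]
The FKG inequality for $\phi$ then gives
\begin{equation}\label{finitecluster}
\phi(x\leftrightarrow y,\ x\not\leftrightarrow\infty)\le\Cov(\sigma_x,\sigma_y).
\end{equation}

\subsection{Three known facts}

A translate $B$ of $C_k$ is \emph{regular} for $\omega$ if the open edges inside $B$ form a graph in which one component touches all $2d$ faces of $B$ and contains every open path in $B$ of diameter at least $k$. We call this component the \emph{crossing component} of $B$. The following statements hold for all $d\ge2$ and $\beta>\beta_c$.

\begin{itemize}
\item[(F1)] $0\le\Cov(\sigma_x,\sigma_y)\le Ke^{-c\|x-y\|_\infty}$ for all $x,y$.
\item[(F2)] For all large $n$, we have $\phi(E\cap E')\le 2\,\phi(E)\,\phi(E')$ whenever $E$ depends on the edges inside $C_n$ and $E'$ depends on the edges not contained in $C_{2n}$.
\item[(F3)] $\phi(C_k\text{ is regular})\to1$ as $k\to\infty$.
\end{itemize}

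For $d\ge3$, (F1) is Theorem 1.1 of \cite{DGR}, and (F2) is a weak form of Corollary 1.4 there. Fact (F3) is due to Pisztora \cite{Pis} and Bodineau \cite{Bod05}; it is recalled, with an exponential rate, in \cite[Section 3.1]{DGR}.

For $d=2$, (F1) is classical \cite{MW}. The planar dual of $\phi$ is subcritical and its connectivities decay exponentially \cite{ABF}. This implies (F2) by Alexander's theorem on ratio weak mixing \cite{Ale}. It also implies (F3), since for large $k$ the cube $C_k$ is regular whenever no dual-open path of diameter at least $k/2$ meets $C_{k+1}$.

\section{Concentration bounds for the plus phase}\label{sec:results}

\subsection{Sharp moment bounds}

Here is our main result.

\begin{theorem}\label{thm:main}
Let $d\ge2$ and $\beta>\beta_c(d)$. There exist $c,K>0$, depending only on $d$ and $\beta$, such that the following holds for every real $p\ge2$.
\begin{itemize}
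\item[\textup{(a)}] For every $F\in\Delta_2(\Omega)$,
\[
\big\|F-\E[F]\big\|_{L^p(\mu)}\le K\,\Theta_p(\ud(F)).
\]
\item[\textup{(b)}] For every finitely supported profile $a$,
\[
\big\|L_a-\E[L_a]\big\|_{L^p(\mu)}\ge c\,\Theta_p(a).
\]
\end{itemize}
\end{theorem}

The proof occupies Sections \ref{sec:swap}--\ref{sec:proof}. We first draw its consequences for tails.

\begin{corollary}\label{cor:tails}
For $p$, $F$ and $a$ as in Theorem \ref{thm:main},
\[
\mu\big\{|F-\E[F]|>K\Theta_p(\ud(F))\big\}\le e^{-p},
\qquad
\mu\big\{|L_a-\E[L_a]|\ge c\,\Theta_p(a)\big\}\ge e^{-Kp}.
\]
\end{corollary}

\begin{proof}
The first bound is Markov's inequality. For the second, let $Z=L_a-\E[L_a]$ with $a\neq0$. Lemma \ref{lem:doubling} gives $\Theta_{2p}\le K\Theta_p$, so $\|Z\|_{L^{2p}}\le K\|Z\|_{L^p}$ by the theorem. The Paley--Zygmund inequality for $|Z|^p$ now yields
\[
\mu\big\{|Z|\ge\tfrac12\|Z\|_{L^p}\big\}\ge(1-2^{-p})^2K^{-2p}.\qedhere
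\]
\end{proof}

\subsection{The optimal stretched-exponential bound}

\begin{theorem}\label{thm:stretched}
Let $d\ge2$, $\beta>\beta_c(d)$ and $\varrho=2(d-1)/d$. For all nonconstant $F\in\Delta_2(\Omega)$, all $p\ge2$ and all $u>0$,
\begin{align}
\big\|F-\E[F]\big\|_{L^p(\mu)}&\le K\,p^{1/\varrho}\,\|\ud(F)\|_2, \label{mom}\\
\mu\big\{|F-\E[F]|\ge u\big\}&\le 2\exp\Big(-\frac{c\,u^\varrho}{\|\ud(F)\|_2^\varrho}\Big),\label{stretched}\\
\mu\big\{|F-\E[F]|\ge u\big\}&\le 2\exp\Big(-c\min\Big\{\frac{u^2}{\|\ud(F)\|_2^2},\Big(\frac{u}{\|\ud(F)\|_\infty}\Big)^{\frac{d-1}{d}}\Big\}\Big).\label{bernstein}
\end{align}
Neither \eqref{mom} nor \eqref{stretched} holds with a larger value of $\varrho$, whatever the constants.
\end{theorem}

\begin{proof}
By \eqref{Ibounds} and the Cauchy--Schwarz inequality,
\[
\Theta_p(a)\le 2p^{1/\varrho}\|a\|_2
\qquad\text{and}\qquad
\Theta_p(a)\le p^{d/(d-1)}\|a\|_\infty+\sqrt p\,\|a\|_2 .
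\]
The first estimate gives \eqref{mom}. For the tail bounds, let $p$ be the expression in the exponent of \eqref{stretched} or \eqref{bernstein}, without its minus sign. If the constant $c$ in it is small enough and $p\geq 2$, then $K\Theta_p(\ud(F))<u$, and Corollary \ref{cor:tails} applies. So, for any value of $p$, the probability is at most $\min\{1,e^{2-p}\}\le 2e^{-p/4}$.

For optimality, take $a=\un_{C_n}$ and $p=(2n+1)^{d-1}$. Then $|\partial C_n|=2dp$, whence $\Theta_p(a)\ge(2n+1)^d=p^{1/\varrho}\|a\|_2$. Apply the lower bounds of Theorem \ref{thm:main} and Corollary \ref{cor:tails}, and let $n\to\infty$.
\end{proof}

\begin{remark}
We have $\varrho=1$ for $d=2$ and $\varrho=4/3$ for $d=3$. In the terminology of \cite{CCR}, the moment concentration bound of order $2p$ holds for all $\beta>\beta_c$ with constant $(Kp)^{pd/(d-1)}$. Remark 6.1 of \cite{CCR} mentions, for large $\beta$, a growth $p^{2p}K^p$, where $K$ may depend on $F$. This is the true order when $d=2$, and it is too large when $d\ge3$.
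\end{remark}

\section{Comparison with linear functions}\label{sec:swap}

Let $(\omega,\xi)$ and $(\omega',\xi')$ be independent copies of the variables of Section \ref{sec:ising}, and let $\sigma,\sigma'$ be the corresponding spins. We denote their joint law by $\PP$. Set
\[
\cD=\{x:\sigma_x\ne\sigma'_x\}.
\]
Let $\eta$ be the set of edges that have both endpoints in $\cD$ and are open in at least one of $\omega,\omega'$. The connected components of the graph $(\cD,\eta)$ are the \emph{swap clusters}. For a finitely supported profile $a$, define
\[
X_a=\sum_{D}\varepsilon_D\,a(D),
\]
where $D$ runs over the swap clusters and, given everything else, the $\varepsilon_D$ are independent fair signs.

We begin with a classical fact about independent signs.

\begin{lemma}\label{lem:rademacher}
Let $\varepsilon_1,\dots,\varepsilon_r$ be independent fair signs. Let $G=G(\varepsilon_1,\dots,\varepsilon_r)$ have mean zero, and suppose that flipping $\varepsilon_j$ changes $G$ by at most $2b_j$. Then $\E[\Psi(G)]\le\E[\Psi(\sum_jb_j\varepsilon_j)]$ for every convex $\Psi:\R\to\R$.
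\end{lemma}

\begin{proof}
Write $G=G_0+\varepsilon_rg$, where $G_0$ and $g$ depend on the first $r-1$ signs. Then $|g|\le b_r$, and $G_0$ satisfies the hypotheses with $b_1,\dots,b_{r-1}$. By convexity, $\E[\Psi(G)]\le\E[\widetilde\Psi(G_0)]$, where $\widetilde\Psi(t)=\frac12(\Psi(t+b_r)+\Psi(t-b_r))$ is again convex. Conclude by induction on $r$.
\end{proof}

\begin{proposition}\label{prop:swap}
\leavevmode
\begin{itemize}
\item[\textup{(a)}] For all $x,y$, we have $\PP(x,y\text{ lie in one swap cluster})\le\frac12\Cov(\sigma_x,\sigma_y)$. In particular, all swap clusters are almost surely finite.
\item[\textup{(b)}] Let $a$ be a finitely supported profile and $F$ a local function with $\ud(F)\le a$. For every convex $\Psi:\R\to\R$,
\[
\E\big[\Psi(F(\sigma)-F(\sigma'))\big]\le\E\big[\Psi(X_a)\big]=\E\big[\Psi(L_a(\sigma)-L_a(\sigma'))\big].
\]
\end{itemize}
\end{proposition}

\begin{proof}
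We first let $\sigma$ and $\sigma'$ have law $\mu_\Lambda^+$, with $\Lambda$ finite, so that $\cD\subset\Lambda$. Given the spins, the edges $\{x,y\}\subset\cD$ belong to $\eta$ independently, with probability $(1-e^{-4\beta})\un_{\{\sigma_x=\sigma_y\}}$. The weight of $(\sigma,\sigma',\eta)$ is therefore a product over edges, and the edge $\{x,y\}$ contributes the factor
\[
\begin{array}{ll}
e^{2\beta\sigma_x\sigma_y} & \text{if } x,y\notin\cD,\\[2pt]
1 & \text{if exactly one of $x,y$ is in $\cD$},\\[2pt]
e^{-2\beta} & \text{if $x,y\in\cD$ and $\{x,y\}\notin\eta$},\\[2pt]
(e^{2\beta}-e^{-2\beta})\un_{\{\sigma_x=\sigma_y\}} & \text{if $\{x,y\}\in\eta$}.
\end{array}
\]
Condition on $\eta$ and on $\sigma+\sigma'$. The latter determines $\cD$ and the spins outside $\cD$. The table shows that on each swap cluster $D$ we have $\sigma\equiv\varepsilon_D$ and $\sigma'\equiv-\varepsilon_D$, where the $\varepsilon_D$ are independent fair signs. Hence $L_a(\sigma)-L_a(\sigma')$ has the law of $X_a$, and
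\[
2\Cov(\sigma_x,\sigma_y)=\E[(\sigma_x-\sigma'_x)(\sigma_y-\sigma'_y)]=4\,\PP(x,y\text{ lie in one swap cluster}).
\]
Under the same conditioning, $G=F(\sigma)-F(\sigma')$ is a function of the signs $\varepsilon_D$. Flipping all of them exchanges $\sigma$ and $\sigma'$, so $G$ has conditional mean zero. Flipping one sign $\varepsilon_D$ changes $G$ by at most $2a(D)$. Lemma \ref{lem:rademacher} gives (b) in finite volume.

Now let $\Lambda\uparrow\Zd$. The law of $(\sigma,\sigma',\eta)$ converges weakly. The event that $x,y\in\cD$ are joined by $\eta$ inside $C_n$ is local, so its limiting probability is at most $\frac12\Cov(\sigma_x,\sigma_y)$. Letting $n\to\infty$ gives the inequality in (a). By (F1), the swap cluster of any site has finite expected size.

Finally, the conditional expectation of $\Psi(X_a)$ given $(\cD,\eta)$ is bounded. It is a local function on the local event that all swap clusters meeting the support of $a$ lie in $C_n$. In infinite volume, the probability of that event tends to $1$ as $n\to\infty$. So (b) passes to the limit.
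\end{proof}

\section{A Peierls estimate for the swap clusters}\label{sec:peierls}

\subsection{Droplets}

A \emph{droplet} is a nonempty finite set $H\subset\Zd$ such that $H$ and its complement are both connected. Let $\partial^\circ H$ be the set of sites of $H$ that have a neighbor outside $H$, and let $n(H)=|\partial^\circ H|$. Note that $|\partial H|\le 2d\,n(H)$.

\begin{lemma}\label{lem:count}
There is $q=q(d)\in(0,1)$ such that, for every $z\in\Zd$,
\[
\sum_{\text{droplets }H\ni z}|H|\,(eq)^{n(H)}\le1 .
\]
\end{lemma}

\begin{proof}
It is well known that $\partial^\circ H$ is $*$-connected; we recall the argument of \cite{Tim}. Let $E$ be a class of $\partial H$ for the equivalence relation generated by lying on a common unit square. Each unit square contains an even number of edges of $\partial H$, hence of $E$. The same is then true of every cycle, since a cycle is a sum of unit squares modulo $2$. Suppose that $f\in E$ and $f'\in\partial H\setminus E$. Joining their inner endpoints in $H$ and their outer endpoints in the complement gives a cycle with exactly one edge in $E$, a contradiction. So $E=\partial H$, and $\partial^\circ H$ is $*$-connected.

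The set $\partial^\circ H$ determines $H$, because the complement of $H$ is the infinite component of the complement of $\partial^\circ H$. Suppose that $z\in H$ and $n(H)=n$. Then $\partial^\circ H$ meets both half-lines starting at $z$ and parallel to the first axis. So it contains one of the first $n$ sites of the positive half-line. At most $(e3^d)^n$ sets of size $n$ are $*$-connected and contain a given site. Thus there are at most $n(e3^d)^n$ such droplets, and each has $|H|\le n^2$ by \eqref{iso}. It suffices to choose $q$ with $\sum_{n\ge1}n^3(e^23^dq)^n\le1$.
\end{proof}

\subsection{Coarse graining}

Given an integer $k\ge1$, partition $\Zd$ into the \emph{cells}
\[
Q_z=3kz+\{-k,\dots,2k-1\}^d,\qquad z\in\Zd .
\]
For $V\subset\Zd$, put $[V]=\{z:Q_z\cap V\ne\emptyset\}$. This set is connected if $V$ is. A cluster, of any kind, is \emph{long} if its diameter is at least $k$, and \emph{short} otherwise. Whether the cluster of $x$ is long is decided by the edges inside $x+C_k$.

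\begin{proposition}\label{prop:peierls}
Let $q$ be as in Lemma \ref{lem:count}. There is $k=k(d,\beta)$ with the following property. For every finite $S\subset\Zd$ there is a random finite family $\cH$ of pairwise disjoint droplets, determined by $(\omega,\xi,\omega',\xi')$, such that:
\begin{itemize}
\item[\textup{(a)}] for every long swap cluster $D$ that meets $S$, the set $[D]$ is contained in a member of $\cH$;
\item[\textup{(b)}] for all distinct droplets $H_1,\dots,H_r$,
\[
\PP(H_1,\dots,H_r\in\cH)\le q^{\,n(H_1)+\dots+n(H_r)}.
\]
\end{itemize}
\end{proposition}

\begin{proof}
The spins are not local functions of the bonds, because they depend on whether a cluster is infinite. We therefore introduce truncated spins. Let $\tilde\sigma_x=\sigma_x$ if the $\omega$-cluster of $x$ is short, and $\tilde\sigma_x=+1$ otherwise. This variable is determined by $(\omega,\xi)$ in $x+C_k$. Define $\tilde\sigma'$ in the same way. The \emph{truncated swap clusters} are defined like the swap clusters, using $(\tilde\sigma,\tilde\sigma',\omega,\omega')$ in place of $(\sigma,\sigma',\omega,\omega')$.

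Let $B_y=ky+C_k$ and $N_z=3kz+C_{3k}$. We have $B_{3z}\subset Q_z$ and $Q_z+C_k\subset N_z$. Call $z$ \emph{good} if
\begin{itemize}
\item[(G1)] every $B_y$ with $\|y-3z\|_\infty\le4$ is regular for both $\omega$ and $\omega'$, and
\item[(G2)] no long truncated swap cluster meets $Q_z$.
\end{itemize}
Otherwise $z$ is \emph{bad}. This property is determined by $(\omega,\xi,\omega',\xi')$ in $3kz+C_{5k}$.

\medskip\noindent\emph{First step: two deterministic observations.} We claim the following.
\begin{itemize}
\item[(O1)] Suppose that (G1) holds at $z$, and let $\cC$ be a long cluster of $\omega$ or of $\omega'$ that meets $N_z$. Then $[\cC]$ contains $z$ and all its neighbors.
\item[(O2)] Suppose that no long finite cluster of $\omega$ or of $\omega'$ meets $N_z$. Then (G2) holds at $z$ if and only if no long swap cluster meets $Q_z$.
\end{itemize}
For (O2), note that the hypothesis gives $\tilde\sigma=\sigma$ and $\tilde\sigma'=\sigma'$ on $N_z$.

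For (O1), let $x\in\cC\cap N_z$. Adding one edge at a time, we find a connected open subgraph of diameter exactly $k$ that contains $x$. It lies in some $B_y$, and necessarily $\|y-3z\|_\infty\le4$. It contains a path of diameter $k$, so $\cC$ contains the crossing component of $B_y$.

Next, let $y$ and $y'$ be neighbors with $B_y$ and $B_{y'}$ regular. The crossing component of $B_y$ contains a path that crosses the half-cube $B_y\cap B_{y'}$ in the direction $y'-y$. This path has diameter at least $k$, so it also belongs to the crossing component of $B_{y'}$. It follows that $\cC$ contains the crossing components of all the cubes in (G1). These cubes include $B_{3z'}\subset Q_{z'}$ for $z'=z$ and for each neighbor $z'$ of $z$. This proves (O1).

\medskip\noindent\emph{Second step: bad sites are rare.} If $x$ lies in a long cluster, that cluster contains a site at distance at least $k/2$ from $x$. By (O2), \eqref{finitecluster} and Proposition \ref{prop:swap}(a),
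\[
\alpha_k:=\PP(z\text{ is bad})\le 2\cdot9^d\,\phi(C_k\text{ is not regular})+3\,|C_{3k}|\sum_{\|y\|_\infty\ge k/2}\Cov(\sigma_0,\sigma_y).
\]
By (F1) and (F3), $\alpha_k\to0$ as $k\to\infty$. Fix $k$ so large that $4\alpha_k\le q^{6^d}$ and that (F2) holds with $n=5k$.

Fact (F2) says that the joint law of the bonds inside $C_{5k}$ and outside $C_{10k}$ is at most twice the product of its two marginals. For $(\omega,\xi,\omega',\xi')$ the same therefore holds with the factor $4$.

Any finite $Z\subset\Zd$ has a subset $Z'$ of size at least $|Z|/6^d$ whose elements are congruent modulo $6$. For distinct $z,z'\in Z'$, the cubes $3kz+C_{10k}$ and $3kz'+C_{5k}$ are disjoint. Removing the sites of $Z'$ one at a time, we obtain
\begin{equation}\label{allbad}
\PP(\text{all sites of $Z$ are bad})\le(4\alpha_k)^{|Z'|}\le q^{|Z|}.
\end{equation}

\medskip\noindent\emph{Third step: construction of $\cH$.} Let $A_0$ be the union of the sets $[D]$ over the long swap clusters $D$ that meet $S$. Let $\mathcal F$ be the family of long finite clusters $\cC$, of $\omega$ or of $\omega'$, such that $[\cC]$ meets $A_0$. Put
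\[
A=A_0\cup\bigcup_{\cC\in\mathcal F}[\cC].
\]
By Proposition \ref{prop:swap}(a), $A_0$ is almost surely finite. Hence so are $\mathcal F$ and $A$.

We claim that if $z\in A$ is good, then all its neighbors are in $A$. By (O1), it suffices to find $\cC\in\mathcal F$ with $z\in[\cC]$. If $z\notin A_0$, such a cluster exists by the definition of $A$. If $z\in A_0$, then a long swap cluster meets $Q_z$ although (G2) holds. By (O2), some long finite cluster $\cC$ of $\omega$ or $\omega'$ meets $N_z$. By (O1), $z\in[\cC]$, and so $\cC\in\mathcal F$. This proves the claim.

Let $U$ be the unique infinite component of $\Zd\setminus A$, and let $\cH$ be the family of components of the finite set $\Zd\setminus U$. Each of these is adjacent to $U$, so each has a connected complement and is a droplet. Property (a) holds because $[D]$ is a connected subset of $A$.

If $H\in\cH$ and $z\in\partial^\circ H$, then $z$ has a neighbor in $U$. Hence $z\in A$, and $z$ is bad by the claim. Since the members of $\cH$ are disjoint, (b) follows from \eqref{allbad}.
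\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\subsection{The upper bound}

Fix $p\ge2$ and a finitely supported profile $a\ne0$. Take $k$ and $\cH$ from Proposition \ref{prop:peierls}, with $S$ the support of $a$. Put
\[
\kappa=(3k)^d,\qquad b_z=a(Q_z),\qquad \lambda=\frac{\sqrt{p/(2\kappa)}}{\|a\|_2}.
\]
By the Cauchy--Schwarz inequality, $\lambda^2\|b\|_2^2\le\lambda^2\kappa\|a\|_2^2=p/2$.

Call a droplet $H$ \emph{heavy} if $\lambda b(H)>n(H)$, and \emph{light} otherwise. Write $X_a=X'+X''$, where $X''$ is the contribution of the long swap clusters $D$ such that $[D]$ lies in a heavy member of $\cH$. Let
\[
T=\sum_{H\in\cH\ \text{heavy}}n(H).
\]

\noindent\emph{First step.} We prove that
\begin{equation}\label{key}
\E\big[\cosh(\lambda X')\,e^{T}\big]\le e^{p}.
\end{equation}
Averaging over the signs $\varepsilon_D$ turns $\cosh(\lambda X')$ into the product of the numbers $\cosh(\lambda a(D))$, over the clusters that contribute to $X'$.

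A short cluster has at most $k^d$ sites, so $a(D)^2\le k^d\sum_{x\in D}a_x^2$. The short clusters thus contribute at most $\exp(\lambda^2k^d\|a\|_2^2/2)\le e^{p/2}$. Since $\cosh s\cosh t\le\cosh(s+t)$ for $s,t\ge0$, the long clusters with $[D]$ inside a light droplet $H$ contribute at most $\cosh(\lambda b(H))$. The left-hand side of \eqref{key} is therefore at most
\[
e^{p/2}\,\E\Big[\prod_{H\in\cH}(1+w(H))\Big],\qquad
w(H)=\begin{cases}\cosh(\lambda b(H))-1&\text{if $H$ is light},\\ e^{n(H)}-1&\text{if $H$ is heavy}.\end{cases}
\]
In both cases,
\[
w(H)\le\lambda^2b(H)^2e^{n(H)}\le\lambda^2e^{n(H)}|H|\sum_{z\in H}b_z^2 .
\]
For light droplets this follows from $\cosh t-1\le t^2e^t$, and for heavy ones from $\lambda b(H)>1$. Expanding the product, and using Proposition \ref{prop:peierls}(b) and then Lemma \ref{lem:count}, we get
\[
\E\Big[\prod_{H\in\cH}(1+w(H))\Big]\le\exp\Big(\sum_{\text{droplets }H}w(H)\,q^{n(H)}\Big)\le\exp\big(\lambda^2\|b\|_2^2\big)\le e^{p/2}.
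\]
This proves \eqref{key}.

\medskip\noindent\emph{Second step.} We have $|t|^p\le2(p/e)^p\cosh t$ for all real $t$. So \eqref{key} gives
\[
\|X'\|_{L^p}\le 2p/\lambda=2\sqrt{2\kappa p}\,\|a\|_2 .
\]
Let $V$ be the union of the cells $Q_z$ with $z$ in a heavy member of $\cH$. Then $|X''|\le a(V)$ and $|\partial V|\le 2d\kappa T$. By Lemma \ref{lem:doubling},
\[
|X''|\le I_{p+\kappa T}(a)\le K_d\Big(1+\frac{\kappa T}{p}\Big)^2I_p(a)\le4K_d\,\kappa^2\Big(1+\frac T{2p}\Big)^2I_p(a).
\]
Moreover $\E[(1+T/(2p))^{2p}]\le\E[e^T]\le e^p$ by \eqref{key}. Hence $\|X''\|_{L^p}\le 4eK_d\,\kappa^2I_p(a)$. We have shown that, for every finitely supported profile,
\begin{equation}\label{rough}
\|X_a\|_{L^p}\le K\big(\sqrt p\,\|a\|_2+I_p(a)\big).
\end{equation}

\noindent\emph{Third step.} Write $a=a'+a''$, where $a'$ keeps the $\lfloor p\rfloor$ largest entries of $a$. Using the same signs, $X_a=X_{a'}+X_{a''}$. By \eqref{Ibounds}, $|X_{a'}|\le\|a'\|_1\le I_p(a)$. Applying \eqref{rough} to $a''$, we find
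\[
\|X_a\|_{L^p}\le K\Theta_p(a).
\]

Now let $F\in\Delta_2(\Omega)$, and let $F_n$ be obtained from $F$ by fixing the spins outside $C_n$ to $+1$. Then $F_n$ is local and $\ud(F_n)\le a^{(n)}:=\ud(F)\un_{C_n}$. Jensen's inequality and Proposition \ref{prop:swap}(b) give
\[
\|F_n-\E[F_n]\|_{L^p}\le\|F_n(\sigma)-F_n(\sigma')\|_{L^p}\le\|X_{a^{(n)}}\|_{L^p}\le K\Theta_p(\ud(F)).
\]
Since $F$ is continuous, $F_n\to F$ uniformly. This proves part (a).

\subsection{The lower bound}

Let $Z=L_a-\E[L_a]$. We show that $\|Z\|_{L^p}$ dominates each of the two terms of $\Theta_p(a)$.

Let $A$ be finite with $|\partial A|\le2dp$. Let $E$ be the event that all sites outside $A$ and adjacent to $A$ have spin $-1$. By \eqref{theta}, $\mu(E)\ge\theta^{2dp}$. Given $E$, the spins in $A$ follow the Gibbs distribution with minus boundary condition. This distribution is stochastically smaller than the minus phase, so $\E[\sigma_x\mid E]\le-m$ for $x\in A$. For every other $x$, the FKG inequality gives $\E[\sigma_x\mid E]\le m$, because $E$ is decreasing. Hence $\E[Z\mid E]\le-m\,a(A)$, and
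\[
\|Z\|_{L^p}\ge\mu(E)^{1/p}\,m\,a(A)\ge\theta^{2d}\,m\,a(A).
\]
Taking the supremum over $A$ gives $\|Z\|_{L^p}\ge c\,I_p(a)$.

For the second term, realize $\varepsilon_D$ as $\varepsilon_x$, where $x$ is the first site of $D$ and $(\varepsilon_x)$ is an independent family of i.i.d.\ fair signs. Let $J_x$ be the indicator that $\{x\}$ is a swap cluster. Its expectation $\pi$ does not depend on $x$. It is positive by \eqref{theta}, since $J_x=1$ when $\sigma$ and $\sigma'$ differ at $x$ and agree at its neighbors.

We apply Jensen's inequality twice, averaging first over the signs of the clusters that are not singletons, and then over $(J_x)$. With Proposition \ref{prop:swap}(b), this gives
\[
2\|Z\|_{L^p}\ge\|X_a\|_{L^p}\ge\Big\|\sum_xJ_xa_x\varepsilon_x\Big\|_{L^p}\ge\pi\Big\|\sum_xa_x\varepsilon_x\Big\|_{L^p}.
\]
By Hitczenko's inequality \cite{Hit}, for $p\geq2$ the last norm is comparable, up to universal constants, to $\sum_{i\le p}a_i^*+\sqrt p\,(\sum_{i>p}(a_i^*)^2)^{1/2}$. This proves part (b). \qed

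\section{Application 1: Ergodic sums}\label{sec:app1}

For a nonempty finite $\Lambda\subset\Zd$ and $u>0$, put $S_\Lambda f=\sum_{x\in\Lambda}f\circ T_x$ and
\[
R_\Lambda(u)=\min\big\{|\Lambda|u^2,\ (|\Lambda|u)^{(d-1)/d}\big\}.
\]

\begin{theorem}\label{thm:ergodic}
Let $f\in\Delta_1(\Omega)$ with $\|\ud(f)\|_1\le1$. For all $\Lambda$ and all $u>0$,
\[
\mu\Big\{\Big|\frac{S_\Lambda f}{|\Lambda|}-\E[f]\Big|\ge u\Big\}\le2e^{-cR_\Lambda(u)}.
\]
If $f(\sigma)=\sigma_0/2$, $\Lambda=C_n$ and $|\Lambda|^{-1/2}\le u\le c$, this probability is at least $e^{-KR_\Lambda(u)}$.
\end{theorem}

\begin{proof}
We have $\delta_z(S_\Lambda f)\le\sum_{x\in\Lambda}\delta_{z-x}(f)$. So $\|\ud(S_\Lambda f)\|_\infty\le1$, and $\|\ud(S_\Lambda f)\|_2^2\le|\Lambda|$ by Young's inequality. The upper bound follows from \eqref{bernstein}.

For the lower bound, $S_\Lambda f=L_a$ with $a=\un_\Lambda$. If $2\le p\le|\Lambda|^{(d-1)/d}$, then $p\le|\Lambda|/3$, and $\Lambda$ contains a cube of side $\lfloor p^{1/(d-1)}\rfloor$. Hence $\Theta_p(a)\ge c\,(p^{d/(d-1)}+\sqrt{p|\Lambda|})$. Apply Corollary \ref{cor:tails} with $p$ equal to a large constant times $R_\Lambda(u)$. This $p$ lies in the required range when $|\Lambda|^{-1/2}\le u\le c$.
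\end{proof}

\begin{remark}
For fixed $u$ the exponent is of surface order, $|\Lambda|^{(d-1)/d}$, whatever the shape of $\Lambda$. This closes the gap noted in \cite[Remark 7.1]{CCR}. The two regimes meet at $|\Lambda|u=|\Lambda|^{d/(d+1)}$, which for $d=2$ is the scale of droplet formation studied in \cite{BCK}.
\end{remark}

\section{Application 2: Gaussian concentration for projections}\label{sec:app2}

Let $\Gamma\subset\Zd$. We say that $\mu$ satisfies the \emph{Gaussian concentration bound on $\Gamma$} if there is $D<\infty$ such that
\[
\E\big[e^{F-\E[F]}\big]\le e^{D\|\ud(F)\|_2^2}
\]
for every $F\in\Delta_2(\Omega)$ that depends only on the spins in $\Gamma$.

\begin{theorem}
The plus phase satisfies the Gaussian concentration bound on $\Gamma$ if and only if
\[
\gamma:=\sup_{A\ \text{finite},\ A\neq\emptyset}\frac{|A\cap\Gamma|}{|\partial A|}<\infty .
\]
\end{theorem}

\begin{proof}
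By \cite[Theorem 2.1]{BLM}, the bound is equivalent to the existence of $D'$ such that $\|F-\E[F]\|_{L^p}\le D'\sqrt p\,\|\ud(F)\|_2$ for the same functions and all $p\ge2$.

If $\gamma<\infty$ and $a$ is supported in $\Gamma$, the Cauchy--Schwarz inequality gives $I_p(a)\le\sqrt{2d\gamma p}\,\|a\|_2$. Theorem \ref{thm:main}(a) then provides $D'$. Conversely, suppose that $D'$ exists. Theorem \ref{thm:main}(b), with $a=\un_{A\cap\Gamma}$ and $p=|\partial A|$, gives
\[
c\,|A\cap\Gamma|\le D'\sqrt{|\partial A|\,|A\cap\Gamma|}.
\]
So $\gamma\le(D'/c)^2$.
\end{proof}

For a coordinate hyperplane we have $\gamma\le1/2$, because each perpendicular line that meets $A$ contains at least two edges of $\partial A$. Thus the projection of the plus phase on a hyperplane satisfies the Gaussian concentration bound for every $\beta>\beta_c$. For $d=2$, this projection is Schonmann's example of a non-Gibbsian measure \cite{Sch89}.

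\section{Application 3: Speed of convergence of the empirical measure}\label{sec:app3}

Equip $\Omega$ with the distance $2^{-\min\{\|x\|_\infty:\ \sigma_x\ne\sigma'_x\}}$. The Kantorovich distance $d_K(\nu,\nu')$ is the supremum of $\int G\,d\nu-\int G\,d\nu'$ over $1$-Lipschitz functions $G$. Let $\cE_\Lambda(\sigma)$ be the uniform average of the Dirac masses at $T_x\sigma$, $x\in\Lambda$, and put
\[
W_\Lambda=d_K(\cE_\Lambda,\mu).
\]
Let $h$ be the entropy per site of $\mu$, which is positive by \eqref{theta}.

An upper bound for $\E[W_\Lambda]$ in terms of the size of the alphabet is given in \cite[Section 8.3]{CCR}, with no lower bound. The exact rate is governed by the entropy.

\begin{theorem}
For all $\Lambda$ and all $u>0$, we have $\mu\{|W_\Lambda-\E[W_\Lambda]|\ge u\}\le2e^{-cR_\Lambda(u)}$. Moreover, uniformly in the shape of $\Lambda$,
\[
\log\E[W_\Lambda]=-(1+o(1))\,\frac{\log2}{2}\Big(\frac{\log|\Lambda|}{h}\Big)^{1/d}\qquad\text{as }|\Lambda|\to\infty .
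\]
\end{theorem}

\begin{proof}
As observed in the proof of \cite[Lemma 8.1]{CCR}, $\delta_z(|\Lambda|W_\Lambda)\le\sum_{x\in\Lambda}2^{-\|z-x\|_\infty}$. The first assertion therefore follows from \eqref{bernstein}, as in Theorem \ref{thm:ergodic}.

Let $t_n\in[0,1]$ be the total variation distance between the marginals of $\cE_\Lambda$ and $\mu$ on $C_n$. It is nondecreasing in $n$, and
\begin{equation}\label{sandwich}
2^{-n}t_n\le W_\Lambda\le 2\sum_{j\ge0}2^{-j}t_j\le4t_n+2^{1-n}.
\end{equation}
For the first inequality, note that $2^{-n}\un_E$ is $1$-Lipschitz when $E$ depends only on the spins in $C_n$. For the second, let $G$ be $1$-Lipschitz, and let $G_j$ be obtained by fixing the spins outside $C_j$ to $+1$, with $C_{-1}=\emptyset$. Then $G=G_{-1}+\sum_{j\geq0}(G_j-G_{j-1})$, and the $j$-th term depends only on $C_j$ and is bounded by $2^{-j}$.

Fix $\epsilon\in(0,h/2)$. Below, $w$ ranges over $\{-1,+1\}^{C_n}$, and $\mu(w)$ is the measure of the corresponding cylinder.

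\medskip\noindent\emph{Lower bound.} Let $n$ be the smallest integer with $(h-2\epsilon)|C_n|\ge\log|\Lambda|$. By the Shannon--McMillan theorem \cite{Kie}, the patterns with $\mu(w)>e^{-(h-\epsilon)|C_n|}$ have total mass $o(1)$. So any set of at most $|\Lambda|$ patterns has mass at most $o(1)+e^{-\epsilon|C_n|}$. The measure $\cE_\Lambda$ is carried by such a set. Hence, for large $|\Lambda|$ and every configuration, $t_n\ge1/2$ and $W_\Lambda\ge2^{-n-1}$.

\medskip\noindent\emph{Upper bound.} We first bound the variance of the frequency of a pattern. Let $f_w$ be the indicator of $w$. Newman's inequality for FKG measures \cite{New} states that $|\Cov(f,g)|\le\frac14\sum_{x,y}\delta_x(f)\delta_y(g)\Cov(\sigma_x,\sigma_y)$ for local $f,g$. Together with (F1), it gives
\[
|\Cov(f_w,f_w\circ T_x)|\le\min\big\{\mu(w),\ K|C_n|^2e^{-c(\|x\|_\infty-2n)}\big\}.
\]
Use the first bound when $\|x\|_\infty$ is at most a large constant times $|C_n|$, and the second otherwise. Since $\mu(w)\ge\theta^{|C_n|}$, the sum over $x$ is at most $K|C_n|^d\mu(w)$. Thus, for $0<s\le1/2$,
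\begin{equation}\label{freq}
\E\big[|\cE_\Lambda(w)-\mu(w)|\big]\le\min\Big\{2\mu(w),\sqrt{\frac{K|C_n|^d\mu(w)}{|\Lambda|}}\Big\}\le2\mu(w)^{1-s}\Big(\frac{K|C_n|^d}{|\Lambda|}\Big)^s .
\end{equation}

Next we sum over $w$. Let $P(\beta)$ be the pressure, and let $U(w)=\sum w_xw_y$, the sum being over the edges inside $C_n$. Changing boundary conditions costs a surface term, so
\[
\sum_we^{\beta U(w)}=e^{|C_n|P(\beta)+O(n^{d-1})},\qquad \mu(w)=e^{\beta U(w)-|C_n|P(\beta)+O(n^{d-1})},
\]
where the first relation holds at every inverse temperature. The function $P$ is differentiable at $\beta$. Indeed, all shift-invariant Gibbs measures are mixtures of the plus and minus phases (\cite{Bod06} for $d\geq3$, and the Aizenman--Higuchi theorem for $d=2$), so they have the same energy. Hence $h=P(\beta)-\beta P'(\beta)$, and
\[
P((1-s)\beta)-(1-s)P(\beta)=sh+o(s)\qquad\text{as }s\to0 .
\]
We can therefore fix $s\in(0,1/2]$ such that
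\[
\sum_w\mu(w)^{1-s}\le e^{s(h+\epsilon)|C_n|+O(n^{d-1})}.
\]
Let $n$ be the largest integer with $(h+2\epsilon)|C_n|\le\log|\Lambda|$. Summing \eqref{freq} gives $\E[t_n]\le e^{-s\epsilon|C_n|+O(n^{d-1})}$, which is $o(2^{-n})$ because $d\ge2$. By \eqref{sandwich}, $\E[W_\Lambda]\le3\cdot2^{-n}$ for large $|\Lambda|$.

In the two bounds, $n$ is asymptotic to $\frac12(\log|\Lambda|/(h\mp2\epsilon))^{1/d}$. Letting $\epsilon\to0$ completes the proof.
\end{proof}

\end{document}
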